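\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Oz}{Oz}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Ozone groups of quantum groups]
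{Ozone groups and Frobenius automorphisms of quantum groups at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the ozone group of the quantized function algebra
$\cO_\ep(G)$ for every simply connected semisimple group $G$, every root of
unity $\ep$, and every base field. Under the usual hypotheses on $\ep$, we
also classify the endomorphisms of $\cO_\ep(G)$ and of the De Concini--Kac
algebra $U_\ep(\fg)$ which fix the Frobenius center. Wu and Yakimov had
solved these problems for $\cO_\ep(G)$ over $\CC$, at roots of unity of odd
order, outside types $F_4$ and $E_8$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Automorphisms of a PI algebra that act trivially on its center have been
studied by Chan, Gaddis, Won, and Zhang \cite{CGWZ1,CGWZ2} and by Liu, Wu, and
Zhu \cite{LWZ}, mostly for Artin--Schelter regular algebras. The purpose of
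this paper is to determine them for quantum groups at roots of unity.

A quantum group at a root of unity has two natural central subalgebras. One is
the full center. The other is the Frobenius center, which is the coordinate
ring of a classical group. Each of them gives rise to a group of
automorphisms.

\begin{definition}[\cite{CGWZ1,WY}]\label{def0.1}
Let $C$ be a central subalgebra of an algebra $R$. We write $\End(R/C)$ and
$\Aut(R/C)$ for the algebra endomorphisms and automorphisms of $R$ which fix
$C$ pointwise. The \emph{ozone group} of $R$ is
\[\Oz(R):=\Aut(R/Z(R)).\]
When $C$ is a Frobenius center, $\Aut(R/C)$ is called the \emph{Frobenius
automorphism group}.
\end{definition}

Wu and Yakimov \cite[\S1.1]{WY} single out three problems for quantum algebras
at roots of unity: to compute the Frobenius automorphism group, to compute the
ozone group, and to decide whether $\End(R/C)=\Aut(R/C)$. They solve all three
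for root of unity quantum cluster algebras when the order $\ell$ is odd and
satisfies a coprimality condition. As an application
\cite[Theorem D]{WY}, they show that the two groups of $\cO_\ep(G)$ are
$(\ZZ/\ell)^{2r}$ and $(\ZZ/\ell)^{r}$. Here $G$ is simple of rank $r$ and not
of type $F_4$ or $E_8$, the field is $\CC$, and $\ell$ is odd and prime to $3$
in type $G_2$. The two types are excluded because the required cluster
structure on the integral form is not available for them. The De Concini--Kac
algebra $U_\ep(\fg)$ is not among their applications, although its positive
part is; see also \cite{GV} for $U_\ep^+(B_2)$.

We use no cluster structure, and this allows us to treat all types at once.
Most of our results hold in the following setting.

\begin{hypothesis}\label{hyp0.2}
Let $G$ be a simply connected semisimple group with Lie algebra $\fg$, simple
roots $\alpha_1,\dots,\alpha_r$, fundamental weights $\varpi_i$, root lattice
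$Q$, weight lattice $P$, and Weyl group $W$ with longest element $w_0$. The
invariant form is normalized so that the short roots of each simple factor
have square length $2$. Put $d_i=(\alpha_i,\alpha_i)/2$.

Let $\kk$ be any field and let $\ep\in\kk^\times$ be any root of unity. Put
$\ep_i=\ep^{d_i}$. Let $n_i$ be the order of $\ep_i$, let $\ell_i$ be the order
of $\ep_i^2$, and let $s$ be the number of indices $i$ for which $n_i$ is even.
For a root $\beta$, let $\ell_\beta$ be the order of $\ep^{(\beta,\beta)}$.

Let $H=\cO_\ep(G)$ be the quantized function algebra over $\kk$. It is graded
by the lattice
\[\Lambda=\{(\mu,\mu')\in P\times P\mid \mu-\mu'\in Q\},\]
so the torus $\TT=\Hom(\Lambda,\kk^\times)$ acts faithfully on $H$.
\end{hypothesis}

The paper is organized as follows. Section~\ref{sec1} contains general facts
and background on $H$. In Section~\ref{sec2} we embed $H$ in a quantum torus.
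In Section~\ref{sec3} we show that a quantum minor is determined, up to a
scalar, by its Newton polytope in that torus. This forces the endomorphisms
under consideration to rescale all quantum minors. The main theorems, which we
state next, are proved in Sections~\ref{sec4} and~\ref{sec5}.
Section~\ref{sec6} lists some remaining questions.

\subsection{Ozone groups}
Define elements $\theta_i,\sigma_i$ of $\TT$ by
\[\theta_i(\mu,\mu')=\ep^{(\varpi_i,\,\mu-w_0\mu')},\qquad
\sigma_i(\mu,\mu')=\ep^{\ell_i(\alpha_i,\,\mu')}.\]

\begin{theorem}\label{thm0.3}
Assume Hypothesis~\ref{hyp0.2}. Then $\End(H/Z(H))=\Oz(H)$, and this group is
the subgroup of $\TT$ generated by the $\theta_i$ and the $\sigma_i$. Moreover,
\[\Oz(H)\cong \ZZ/n_1\times\dots\times\ZZ/n_r\times(\ZZ/2)^s .\]
\end{theorem}

The factor $(\ZZ/2)^s$ appears only at roots of unity of even order. The same
computation yields the PI degree.

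\begin{corollary}\label{cor0.4}
Assume Hypothesis~\ref{hyp0.2}. The PI degree of $H$ is
$2^s\prod_{\beta>0}\ell_\beta$.
\end{corollary}

For the odd orders considered in \cite{DL} this value is known, and in type $A$
it agrees with the degree of quantum matrices found in \cite{JZ}.

\subsection{Frobenius automorphisms}
For the Frobenius centers we work under the standard assumptions of
\cite{DK,DL}.

\begin{hypothesis}\label{hyp0.5}
Assume Hypothesis~\ref{hyp0.2} with $\kk=\CC$. The order $\ell$ of $\ep$ is odd
and greater than $1$, and is prime to $3$ if $G$ has a factor of type $G_2$.
Let $C\cong\CC[G]$ be the Frobenius center of $H$. Let $U_\ep(\fg)$ be the
De Concini--Kac algebra with generators $E_i$, $F_i$, and $K_\mu$ for
$\mu\in P$. Its Frobenius center $Z_0$ is generated by the $\ell$th powers of
the root vectors and of the $K_\mu$.
\end{hypothesis}

\begin{theorem}\label{thm0.6}
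Assume Hypothesis~\ref{hyp0.5}. Then
\[\End(H/C)=\Aut(H/C)=\{\chi\in\TT\mid\chi^\ell=1\}\cong(\ZZ/\ell)^{2r}.\]
\end{theorem}

\begin{theorem}\label{thm0.7}
Assume Hypothesis~\ref{hyp0.5}.
\begin{enumerate}
\item The elements of $\End(U_\ep(\fg)/Z_0)$ are the automorphisms
\[E_i\mapsto\zeta_iE_i,\qquad F_i\mapsto\zeta_i^{-1}F_i,\qquad
K_\mu\mapsto\chi(\mu)K_\mu,\]
where $\zeta_i^\ell=1$ and $\chi$ is a character of $P/(Q+\ell P)$.
\item The ozone group of $U_\ep(\fg)$ is the subgroup where $\chi=1$. It
consists of the conjugations by the $K_\mu$, and is isomorphic to
$(\ZZ/\ell)^r$.
\end{enumerate}
\end{theorem}

\subsection{Endomorphisms}
The third problem has an elementary solution for all prime algebras that are
finite over the given central subalgebra.

\begin{theorem}\label{thm0.8}
Let $R$ be a prime ring which is a finitely generated module over a central
subring $C$. Then $\End(R/C)=\Aut(R/C)$.
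\end{theorem}

\section{Preliminaries}\label{sec1}

We begin with the results that do not involve quantum groups.

\begin{proof}[Proof of Theorem~\ref{thm0.8}]
Let $\phi\in\End(R/C)$ and $K=\Frac C$. The ring $R$ embeds in the
finite-dimensional simple $K$-algebra $D=R\otimes_CK$, and $\phi$ extends to a
$K$-algebra automorphism of $D$. Some power $\psi=\phi^m$ is trivial on the
field $Z(D)$, and is therefore inner by the Skolem--Noether theorem. Left and
right multiplication by an element of $D$ have the same determinant, so
$\det_K\psi=1$.

Since $\psi$ preserves the finite $C$-module $R$, its eigenvalues are integral
over $C$. Their product is $1$, so their inverses are also integral over $C$.
Hence $\psi^{-1}$ satisfies a monic polynomial over $C$. Multiplying this
equation by a suitable power of $\psi$ gives $\psi^{-1}\in C[\psi]$. Thus
$\psi(R)=R$, and $\phi$ is bijective.
\end{proof}

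\begin{definition}\label{def1.1}
A \emph{degree function} on a domain $R$ is a map $\deg$ from
$R\setminus\{0\}$ to a totally ordered abelian group such that
$\deg(fg)=\deg f+\deg g$. Two nonzero elements are \emph{indistinguishable} if
every degree function takes the same value on them.
\end{definition}

The following lemma is immediate, because an ordered group is torsion-free.

\begin{lemma}\label{lem1.2}
Let $f,g$ be elements of a domain with $g\neq0$. Suppose that $f^m=g^m$ for
some $m\geq1$, or that $af=ga$ for some $a\neq0$. Then $f\neq0$, and $f$ and
$g$ are indistinguishable.
\end{lemma}

From now on we assume Hypothesis~\ref{hyp0.2}. Let $\dot U$ be Lusztig's
modified quantum group over $\ZZ[q^{\pm1}]$, specialized to $\kk$ by
$q\mapsto\ep$ \cite[Chapters 23 and 31]{Lu1}. It has idempotents $1_\mu$ for
$\mu\in P$, and divided powers $E_i^{(a)},F_i^{(a)}$. We write $U^+$ and $U^-$
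for the algebras generated by the $E_i^{(a)}$ and by the $F_i^{(a)}$. By a
\emph{module} we mean a finite-dimensional $\dot U$-module which is the sum of
its weight spaces. We use the following standard facts.

\begin{enumerate}
\item[(F1)] We have $\dot U=\sum_{\lambda\in P}U^-1_\lambda U^+$
\cite[23.2]{Lu1}. If $(i_1,\dots,i_N)$ is a reduced word for $w_0$, then the
monomials $F_{i_1}^{(a_1)}\cdots F_{i_N}^{(a_N)}$ span $U^-$, and the analogous
monomials span $U^+$. This holds already over $\ZZ[q^{\pm1}]$, by the string
parametrization of the canonical basis \cite{Ka}, \cite[\S10]{Li}.

\item[(F2)] If $m$ and $m'$ are vectors of weights $\mu$ and $\nu$, then
\cite[3.1.5]{Lu1}
\begin{align*}
E_i^{(c)}(m\otimes m')&=\sum_{a+b=c}\ep^{\,d_iab+b(\alpha_i,\mu)}
 E_i^{(a)}m\otimes E_i^{(b)}m',\\
F_i^{(c)}(m\otimes m')&=\sum_{a+b=c}\ep^{\,d_iab-a(\alpha_i,\nu)}
 F_i^{(a)}m\otimes F_i^{(b)}m'.
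\end{align*}

\item[(F3)] The character of a module is $W$-invariant. A module generated by a
highest weight vector of weight $\lambda$ is a quotient of the Weyl module
$V(\lambda)$ \cite[31.2 and 41.2]{Lu1}.
\end{enumerate}

Let $M\neq0$ be a quotient of $V(\lambda)$ and let $\gamma\in W\lambda$. By
(F3), the space $M_\gamma$ is one-dimensional. Choose a basis vector
$m_\gamma$, and let $\xi_\gamma$ be the dual functional, which vanishes on the
other weight spaces. The weights of $M$ lie in the convex hull of $W\lambda$.
Together with the commutation formula for divided powers, this gives:

\begin{enumerate}
\item[(F4)] Suppose $n=\langle\gamma,\alpha_i^\vee\rangle\geq0$. For $a>0$,
neither $\gamma+a\alpha_i$ nor $s_i\gamma-a\alpha_i$ is a weight of $M$. The
operators $F_i^{(n)}$ and $E_i^{(n)}$ are mutually inverse bijections between
$M_\gamma$ and $M_{s_i\gamma}$.
\end{enumerate}

The algebra $H$ is the space of matrix coefficients
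$c_{\xi,m}\colon x\mapsto\xi(xm)$ of modules, with product
$c_{\xi,m}c_{\xi',m'}=c_{\xi\otimes\xi',m\otimes m'}$. It is the specialization
of the integral form of the quantized function algebra \cite{DL,Lu2}. The
component $H_{\mu,\mu'}$ consists of the functionals supported on
$1_\mu\dot U1_{\mu'}$. Under left and right translation, $H$ is a union of
finite-dimensional $\dot U$-bimodules.

We write $f\doteq g$ if $f\in\kk^\times g$.

\begin{definition}\label{def1.3}
For $\lambda$ dominant and $u,v\in W$, the \emph{quantum minor}
$\Delta_{u\lambda,v\lambda}\in H_{u\lambda,v\lambda}$ is the matrix coefficient
of $\xi_{u\lambda}$ and $m_{v\lambda}$.
\end{definition}

A quantum minor is nonzero. Up to a nonzero scalar, it does not depend on the
quotient $M$ of $V(\lambda)$ used to define it. In
$V(\lambda)\otimes V(\lambda')$, each weight space with weight in
$W(\lambda+\lambda')$ is one-dimensional, and lies in the submodule generated
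by $m_\lambda\otimes m_{\lambda'}$. Hence
\stepcounter{theorem}
\begin{equation}\label{E1.4}
\Delta_{u\lambda,v\lambda}\,\Delta_{u\lambda',v\lambda'}\doteq
\Delta_{u(\lambda+\lambda'),v(\lambda+\lambda')}.
\end{equation}

\section{An embedding into a quantum torus}\label{sec2}

Throughout this section we assume Hypothesis~\ref{hyp0.2}. The map constructed
here is a two-sided version of Feigin's homomorphism; see \cite{Be}.

Fix a reduced word $(i_1,\dots,i_N)$ for $w_0$, and extend it to a word of
length $2N$ by setting $i_{2N+1-k}=i_k$. Let $L=P\times\ZZ^{2N}$. To
$\pi=(\lambda;a_1,\dots,a_{2N})\in L$ we attach weights
$\mu_0,\dots,\mu_{2N}$ by $\mu_N=\lambda$ and
\[\mu_{k-1}=\mu_k-a_k\alpha_{i_k}\quad(k\leq N),\qquad
\mu_k=\mu_{k-1}-a_k\alpha_{i_k}\quad(k>N).\]
The homomorphism $\wt\colon L\to\Lambda$ given by $\wt\pi=(\mu_0,\mu_{2N})$ is
surjective. When all $a_k\geq0$, put
\[X^\pi=F_{i_1}^{(a_1)}\cdots F_{i_N}^{(a_N)}\,1_\lambda\,
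E_{i_{N+1}}^{(a_{N+1})}\cdots E_{i_{2N}}^{(a_{2N})}
\ \in\ 1_{\mu_0}\dot U1_{\mu_{2N}}.\]
The $k$th divided power in this product sends weight $\mu_k$ to weight
$\mu_{k-1}$.

A second element of $L$ will always be written $\pi'=(\lambda';b_1,\dots,b_{2N})$,
with weights $\nu_0,\dots,\nu_{2N}$. Define an integral bilinear form on $L$ by
\[B(\pi,\pi')=\sum_{k=1}^{2N} d_{i_k}a_kb_k-\sum_{k\leq N}a_k(\alpha_{i_k},\nu_k)
+\sum_{k>N}b_k(\alpha_{i_k},\mu_k).\]
Let $\cT$ be the quantum torus with basis $\{t^\pi\}_{\pi\in L}$ and product
$t^\pi t^{\pi'}=\ep^{B(\pi,\pi')}t^{\pi+\pi'}$. It is graded by $\Lambda$
through $\wt$, so $\TT$ acts on it. We have
$t^\pi t^{\pi'}=\ep^{\Omega(\pi,\pi')}t^{\pi'}t^\pi$, where
\stepcounter{theorem}
\begin{equation}\label{E2.1}
\Omega(\pi,\pi')=\sum_{k=1}^{2N}
\bigl(b_k(\alpha_{i_k},\mu_k)-a_k(\alpha_{i_k},\nu_k)\bigr).
\end{equation}

\begin{lemma}\label{lem2.2}
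The map $f\mapsto\sum_\pi f(X^\pi)\,t^\pi$ is an injective homomorphism of
$\Lambda$-graded algebras $H\to\cT$. In particular, $H$ is a PI domain.
\end{lemma}

\begin{proof}
The sum is finite because modules are finite-dimensional, and the map preserves
the grading. By (F2), the element $X^{\pi''}$ acts on a tensor product as
\[\sum_{\pi+\pi'=\pi''}\ep^{B(\pi,\pi')}X^\pi\otimes X^{\pi'}.\]
So the map is multiplicative. It is injective because the $X^\pi$ span $\dot U$
by (F1). Finally, $\cT$ is a domain, and it is finite over its center since
$\ep$ is a root of unity.
\end{proof}

We regard $H$ as a subalgebra of $\cT$. Order $L$ lexicographically by
comparing first $a_1,\dots,a_N$, then $a_{2N},\dots,a_{N+1}$, and then
$\lambda$ with respect to any group order on $P$. Every nonzero element of
$\cT$ then has a leading exponent, and leading exponents add under
multiplication.

Put $u_k=s_{i_1}\cdots s_{i_k}$. We call the following $2N+r$ elements the
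\emph{basic minors}:
\[\Delta_{\varpi_i,\varpi_i}\quad(1\leq i\leq r),\qquad
\Delta_{u_k\varpi_{i_k},\varpi_{i_k}},\quad
\Delta_{\varpi_{i_k},u_k\varpi_{i_k}}\quad(1\leq k\leq N).\]

\begin{lemma}\label{lem2.3}
The leading exponents of the basic minors form a basis of $L$.
\end{lemma}

\begin{proof}
Clearly $\Delta_{\varpi_i,\varpi_i}\doteq t^{(\varpi_i;0)}$. Fix $k\leq N$ and
put $\varpi=\varpi_{i_k}$. The coefficient of $t^\pi$ in
$\Delta_{u_k\varpi,\varpi}$ vanishes unless $\lambda=\varpi$ and $a_j=0$ for
all $j>N$. In that case it equals
\[\xi_{u_k\varpi}\bigl(F_{i_1}^{(a_1)}\cdots F_{i_N}^{(a_N)}m_\varpi\bigr).\]
For $j\leq k$ let
$c_j=\langle s_{i_{j+1}}\cdots s_{i_k}\varpi,\alpha_{i_j}^\vee\rangle$. These
integers are nonnegative because the word is reduced, and $c_k=1$. By (F4), the
functional $\xi_{s_{i_j}\cdots s_{i_k}\varpi}\circ F_{i_j}^{(a)}$ is zero for
$a>c_j$, and for $a=c_j$ it is a nonzero multiple of
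$\xi_{s_{i_{j+1}}\cdots s_{i_k}\varpi}$. Also $\xi_\varpi\circ F_i^{(a)}=0$ for
all $i$ and all $a>0$. So the leading exponent is
\[(\varpi;c_1,\dots,c_{k-1},1,0,\dots,0).\]
In the same way, $\Delta_{\varpi,u_k\varpi}$ has leading exponent
$(\varpi;0,\dots,0,1,c_{k-1},\dots,c_1)$. The assertion follows by
triangularity.
\end{proof}

\begin{lemma}\label{lem2.4}
An element of $\cT$ which commutes with all basic minors is central in $\cT$.
Consequently $Z(H)\subseteq Z(\cT)$.
\end{lemma}

\begin{proof}
Let $b$ be such an element. After subtracting the central monomials which occur
in $b$, we may assume that none occurs. If $b\neq0$, then its leading monomial
commutes with the leading monomial of every basic minor. By
Lemma~\ref{lem2.3} it is central, which is a contradiction.
\end{proof}

\section{Rigidity of quantum minors}\label{sec3}

Throughout this section we assume Hypothesis~\ref{hyp0.2}. For a linear form
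$\omega\colon L\to\mathbb R$, the maximum of $\omega$ on the exponents of $f$ is
a degree function on $H$. So indistinguishable elements have the same Newton
polytope.

\begin{proposition}\label{pro3.1}
If $f\in H$ is indistinguishable from a quantum minor $\Delta$, then
$f\doteq\Delta$.
\end{proposition}

\begin{proof}
Write $\Delta=\Delta_{u\lambda,v\lambda}$. Every exponent $\pi$ of $\Delta$
satisfies $\wt\pi=(u\lambda,v\lambda)$. It also satisfies
$(\mu_N,\varpi_j)\leq(\lambda,\varpi_j)$ for all $j$, because $\mu_N$ is a
weight of $V(\lambda)$. These conditions are convex, so they hold for the
exponents of $f$ as well. Thus $f\in H_{u\lambda,v\lambda}$. Moreover
$\mu_N\in u\lambda+Q=\lambda+Q$, and so $\mu_N\leq\lambda$ in the dominance
order for every exponent of $f$. By (F1), both $f$ and $\Delta$ vanish on
\[J=\sum_{\gamma\not\leq\lambda}U^-1_\gamma U^+.\]

We claim that $J$ is the ideal of $\dot U$ generated by the $1_\gamma$ with
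$\gamma\not\leq\lambda$. By (F1), the ideal $\dot U1_\gamma\dot U$ is spanned by
products $y(x1_\gamma y')x'$ with homogeneous $x,x'\in U^+$ and $y,y'\in U^-$.
The middle factor lies in $1_{\gamma_1}\dot U$ for some $\gamma_1\geq\gamma$.
It therefore lies in $\sum_{\gamma'\geq\gamma_1}U^-1_{\gamma'}U^+$. If
$\gamma\not\leq\lambda$, then $\gamma'\not\leq\lambda$. This proves the claim.

It follows that the sub-bimodule $M$ of $H$ generated by $f$ and $\Delta$
vanishes on $J$. It is finite-dimensional, so applying (F3) on each side gives
\[\dim M_{u\lambda,v\lambda}=\dim M_{\lambda,\lambda}.\]
By (F1) we have $1_\lambda\dot U1_\lambda\subseteq\kk1_\lambda+J$. Hence an
element of $M_{\lambda,\lambda}$ is determined by its value at $1_\lambda$, and
the two spaces have dimension at most one.
\end{proof}

To compare the scalars by which different minors are multiplied, we use a form
of the generalized determinantal identity of \cite{FZ}. A quantum version
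appears in \cite[Proposition 3.2]{GLS}. We give a proof which applies to every
type and every $\ep$.

\begin{lemma}\label{lem3.2}
Let $\varpi=\varpi_i$ and let $\gamma=2\varpi-\alpha_i$, which is dominant.
Suppose that $us_i>u$ and $vs_i>v$. Then for some $c\in\kk^\times$,
\[\Delta_{us_i\varpi,vs_i\varpi}\,\Delta_{u\varpi,v\varpi}
+c\,\Delta_{us_i\varpi,v\varpi}\,\Delta_{u\varpi,vs_i\varpi}
\doteq\Delta_{u\gamma,v\gamma}.\]
\end{lemma}

\begin{proof}
By (F2) and a comparison of weights, the vector
\[F_im_\varpi\otimes m_\varpi-\ep_i^{-1}m_\varpi\otimes F_im_\varpi
\in V(\varpi)\otimes V(\varpi)\]
is a highest weight vector of weight $\gamma$. Let $M$ be the submodule that it
generates. We claim that, whenever $ws_i>w$, the space $M_{w\gamma}$ is spanned
by a vector
\[z_w=m_{ws_i\varpi}\otimes m_{w\varpi}+c_w\,m_{w\varpi}\otimes m_{ws_i\varpi},
\qquad c_w\neq0.\]
This is clear for $w=1$. Suppose that $s_jw>w$ and $s_jws_i>s_jw$. Then
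$ws_i>w$ and $s_jws_i>ws_i$, so the integers
\[n=\langle w\varpi,\alpha_j^\vee\rangle,\qquad
n'=\langle ws_i\varpi,\alpha_j^\vee\rangle\]
are nonnegative. By (F2) and (F4), the operator $F_j^{(n+n')}$ sends each of
the two tensors in $z_w$ to a nonzero multiple of the corresponding tensor for
$s_jw$. The claim follows by induction on the length.

The functional $\xi_{us_i\varpi}\otimes\xi_{u\varpi}$ is supported in weight
$u\gamma$ and does not vanish on $z_u$. Its matrix coefficient with $z_v$ is
therefore a nonzero multiple of $\Delta_{u\gamma,v\gamma}$. Expanding $z_v$
gives the left side of the identity, with $c=c_v$.
\end{proof}

\begin{proposition}\label{pro3.3}
Let $\phi$ be an algebra endomorphism of $H$ with $\phi(\Delta)\doteq\Delta$
for every quantum minor $\Delta$. Then some $\chi\in\TT$ agrees with $\phi$ on
all the minors $\Delta_{u\varpi_i,\varpi_i}$ and $\Delta_{\varpi_i,u\varpi_i}$,
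for $u\in W$ and $1\leq i\leq r$.
\end{proposition}

\begin{proof}
Let $\tau(\gamma_1,\gamma_2)$ be the eigenvalue of $\phi$ on
$\Delta_{\gamma_1,\gamma_2}$. The pairs $(\varpi_i,\varpi_i)$ and
$(s_i\varpi_i,\varpi_i)$ form a basis of $\Lambda$. After composing $\phi$ with
an element of $\TT$, we may assume that
\[\tau(\varpi_i,\varpi_i)=\tau(s_i\varpi_i,\varpi_i)=1\quad\text{for all }i.\]

Lemma~\ref{lem3.2} is a linear relation, with nonzero coefficients, among three
nonzero eigenvectors of $\phi$. Their eigenvalues must be equal, so in the
notation of that lemma,
\begin{equation}\label{E3.3.1}
\tau(us_i\varpi,vs_i\varpi)\,\tau(u\varpi,v\varpi)
=\tau(us_i\varpi,v\varpi)\,\tau(u\varpi,vs_i\varpi)
=\tau(u\gamma,v\gamma).
\end{equation}
By \eqref{E1.4}, the last term is a product of powers of the
$\tau(u\varpi_j,v\varpi_j)$. Taking $u=v=1$ gives
$\tau(\varpi_i,s_i\varpi_i)=1$.

We now show by induction on the length of $u$ that
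\[\tau(u\varpi_j,\varpi_j)=\tau(u\varpi_j,s_j\varpi_j)=1\quad\text{for all }j.\]
The case $u=1$ has been established. Suppose the statement holds for $u$, and
let $us_i>u$. For $j\neq i$ we have $us_i\varpi_j=u\varpi_j$, so there is
nothing to prove. For $j=i$, apply \eqref{E3.3.1} with $v=1$. This completes
the induction. Exchanging the roles of $u$ and $v$ gives
$\tau(\varpi_j,u\varpi_j)=1$.
\end{proof}

\section{Ozone groups}\label{sec4}

Throughout this section we assume Hypothesis~\ref{hyp0.2}. We first reduce
Theorem~\ref{thm0.3} to a question about the form $\Omega$.

\begin{proposition}\label{pro4.1}
The elements of $\End(H/Z(H))$ are exactly those $\chi\in\TT$ which act on
$\cT$ as conjugation by a monomial.
\end{proposition}

\begin{proof}
Such an element $\chi$ fixes $Z(H)$, by Lemma~\ref{lem2.4}.

Conversely, let $\phi\in\End(H/Z(H))$. By Posner's theorem,
$H\otimes_{Z(H)}\Frac Z(H)$ is a central simple algebra. By the
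Skolem--Noether theorem, there is a nonzero $a\in H$ with $a\phi(f)=fa$ for all
$f\in H$. Lemma~\ref{lem1.2} and Proposition~\ref{pro3.1} show that $\phi$
rescales every quantum minor. Let $\chi$ be as in Proposition~\ref{pro3.3}.
Then $a\chi(x)=xa$ for every basic minor $x$.

Let $a_0$ be the leading monomial of $a$. Comparing leading terms, and using
Lemma~\ref{lem2.3}, we find that $\chi(y)=a_0^{-1}ya_0$ for all $y\in\cT$. It
follows that $aa_0^{-1}$ commutes with the basic minors. By Lemma~\ref{lem2.4}
it is central in $\cT$. Hence $\phi(f)=a_0^{-1}fa_0=\chi(f)$ for all $f\in H$.
\end{proof}

As for skew polynomial rings \cite[Lemma 4.1]{CGWZ1}, what remains is a system
of congruences attached to a skew-symmetric integer matrix. Let
\begin{align*}
L_0&=\{\pi\in L\mid\ep^{\Omega(\pi,\pi')}=1\text{ for all }\pi'\in L\},\\
L_1&=\{\pi\in L\mid\ep^{\Omega(\pi,\pi')}=1\text{ for all }\pi'\in\ker\wt\}.
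\end{align*}
For $\pi\in L_1$, the character $\ep^{\Omega(\pi,-)}$ of $L$ factors through
$\Lambda$. By Proposition~\ref{pro4.1}, these characters are the elements of
$\Oz(H)$, and
\stepcounter{theorem}
\begin{equation}\label{E4.2}
\Oz(H)\cong L_1/L_0.
\end{equation}

The system becomes simple in the coordinates
\[y_k=\tfrac12\langle\mu_{k-1}+\mu_k,\alpha_{i_k}^\vee\rangle\qquad
(1\leq k\leq 2N).\]
We have $y_k=\langle\mu_k,\alpha_{i_k}^\vee\rangle-a_k$ for $k\leq N$, and
$y_k=\langle\mu_{k-1},\alpha_{i_k}^\vee\rangle-a_k$ for $k>N$. So
$\pi\mapsto[\lambda;y]$ is a triangular change of integral coordinates on $L$.
We use square brackets for the new coordinates. In terms of them,
\stepcounter{theorem}
\begin{equation}\label{E4.3}
\mu_{k-1}=s_{i_k}\mu_k+y_k\alpha_{i_k}\ \ (k\leq N),\qquad
\mu_k=s_{i_k}\mu_{k-1}+y_k\alpha_{i_k}\ \ (k>N).
\end{equation}

\begin{lemma}\label{lem4.4}
Retain the notation above.
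\begin{enumerate}
\item For all $\pi,\pi'\in L$,
\[\Omega(\pi,\pi')=\sum_{k=1}^{2N}2d_{i_k}y_kb_k
+(\mu_0,\nu_0)-2(\lambda,\lambda')+(\mu_{2N},\nu_{2N}).\]
\item The element $[\lambda;y]$ lies in $L_1$ if and only if
\[y_j+y_k\equiv\langle\lambda,\alpha_i^\vee\rangle\pmod{\ell_i}
\quad\text{whenever } j\leq N<k \text{ and } i_j=i_k=i.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\eta_k=-1$ for $k\leq N$ and $\eta_k=1$ for $k>N$. Then
$\mu_{k-1}=\mu_k+\eta_ka_k\alpha_{i_k}$, and similarly for $\nu_{k-1}$. So
\[\eta_k\bigl((\mu_{k-1},\nu_{k-1})-(\mu_k,\nu_k)\bigr)
=a_k(\alpha_{i_k},\nu_k)+b_k(\alpha_{i_k},\mu_{k-1}).\]
The $k$th term of \eqref{E2.1} is therefore
\[2d_{i_k}y_kb_k-\eta_k\bigl((\mu_{k-1},\nu_{k-1})-(\mu_k,\nu_k)\bigr).\]
The sum telescopes on each half of the word.

(2) An element $\pi'$ lies in $\ker\wt$ if and only if
\[\lambda'=\sum_{j\leq N}b_j\alpha_{i_j}=\sum_{k>N}b_k\alpha_{i_k}.\]
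Every index $i$ occurs in both halves of the word. So $\ker\wt$ is generated by
the elements $(\alpha_i;e_j+e_k)$ with $j\leq N<k$ and $i_j=i_k=i$, where the
$e_k$ are the standard basis vectors of $\ZZ^{2N}$. By (1), the value of
$\Omega(\pi,-)$ on such an element is
$2d_i(y_j+y_k-\langle\lambda,\alpha_i^\vee\rangle)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0.3}]
The equality $\End(H/Z(H))=\Oz(H)$ follows from Proposition~\ref{pro4.1}. By
Lemma~\ref{lem4.4}(2), the lattice $L_1$ is generated by the following
elements.
\begin{enumerate}
\item[(a)] The elements $[\gamma;y]$ with $\gamma\in P$, where
$y_k=\langle\gamma,\alpha_{i_k}^\vee\rangle$ for $k\leq N$ and $y_k=0$ for
$k>N$.
\item[(b)] The same elements, with the two halves of the word exchanged.
\item[(c)] The elements $[0;\ell_{i_k}e_k]$ for $1\leq k\leq 2N$.
\end{enumerate}
We evaluate $\Omega(\pi,\pi')$ for each of them using \eqref{E4.3} and
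Lemma~\ref{lem4.4}(1).

In case (a), we have $\mu_0=\gamma$ and $\mu_{2N}=w_0\gamma$. Also
$\sum_k2d_{i_k}y_kb_k=2(\gamma,\lambda'-\nu_0)$. Hence
\[\Omega(\pi,\pi')=-(\gamma,\nu_0-w_0\nu_{2N}).\]
In case (b), the same calculation gives $(w_0\gamma,\nu_0-w_0\nu_{2N})$. These
two cases produce the subgroup of $\TT$ generated by the $\theta_i$.

In case (c) with $k\leq N$, we have $\mu_{2N}=0$ and $\mu_0=\ell_\beta\beta$,
where $\beta=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Since
$\ep^{2d_{i_k}\ell_{i_k}}=1$, the resulting character is
$\ep^{(\ell_\beta\beta,\nu_0)}$. As $k$ varies, $\beta$ runs over all positive
roots. The indices $k>N$ likewise give the characters
$\ep^{(\ell_\beta\beta,\nu_{2N})}$.

Let $Q^*=\sum_i\ZZ\ell_i\alpha_i$. The identity
$d_j\langle\alpha_i,\alpha_j^\vee\rangle=d_i\langle\alpha_j,\alpha_i^\vee\rangle$
shows that $\ell_j$ divides $\ell_i\langle\alpha_i,\alpha_j^\vee\rangle$. So
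$Q^*$ is $W$-stable, and it is the span of all the $\ell_\beta\beta$. For
$\delta\in Q^*$ we have
\[(\delta,\nu_0)=(\delta,\nu_0-w_0\nu_{2N})+(w_0\delta,\nu_{2N}).\]
Therefore $\Oz(H)$ is generated by the $\theta_i$ and the $\sigma_i$.

Finally, identify $\Lambda$ with $Q\oplus P$ by
$(\mu,\mu')\mapsto(\mu-w_0\mu',\mu')$. In the basis of simple roots and
fundamental weights, $\theta_i$ has the single nontrivial value $\ep_i$, taken
at $\alpha_i$. Similarly $\sigma_i$ is trivial except possibly at $\varpi_i$,
where its value is $\ep_i^{\ell_i}$. This value has order $2$ if $n_i$ is even,
and equals $1$ if $n_i$ is odd. The structure of the group follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor0.4}]
The torus $\cT$ has rank $[L:L_0]$ over its center, so the rank of $H$ over
$Z(H)$ is at most $[L:L_0]$. By Lemma~\ref{lem2.3}, there are products of basic
minors whose leading exponents represent all the cosets of $L_0$. They are
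linearly independent over $Z(\cT)$, and hence over $Z(H)$ by
Lemma~\ref{lem2.4}. So the square of the PI degree of $H$ is $[L:L_0]$.

Suppose that $i$ occurs $m_i$ times in $(i_1,\dots,i_N)$. The congruences
modulo $\ell_i$ in Lemma~\ref{lem4.4}(2) correspond to the edges of a complete
bipartite graph on $2m_i$ vertices. The $2m_i-1$ congruences on a spanning tree
are independent and imply the others. So $[L:L_1]=\prod_i\ell_i^{2m_i-1}$. By
\eqref{E4.2} and Theorem~\ref{thm0.3},
\[[L_1:L_0]=2^s\prod_in_i=4^s\prod_i\ell_i.\]
Since $\prod_i\ell_i^{m_i}=\prod_{\beta>0}\ell_\beta$, the assertion follows.
\end{proof}

\begin{example}
(1) Let $G=SL_2$, with the usual generators $a,b,c,d$ of $H$, and let $\ep$
have order $4$. The torus $\TT$ acts by
\[(a,b,c,d)\mapsto(xa,\,yb,\,y^{-1}c,\,x^{-1}d).\]
The center of the quantum torus on $a,b,c$ is generated by $a^{\pm4}$,
$b^{\pm4}$, and $(bc^{-1})^{\pm1}$. It is fixed exactly when $x^4=y^2=1$. This
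gives $\Oz(H)\cong\ZZ/4\times\ZZ/2$, as in Theorem~\ref{thm0.3}.

(2) Let $G$ have type $E_8$ and let $\ep$ have order $n$. If $n$ is odd, then
$\Oz(H)\cong(\ZZ/n)^8$ and the PI degree is $n^{120}$. If $n$ is even, then
$\Oz(H)\cong(\ZZ/n)^8\times(\ZZ/2)^8$ and the PI degree is $2^8(n/2)^{120}$.

(3) Let $G$ have type $G_2$ and let $\ep$ have order $3$. Then
$\Oz(H)\cong\ZZ/3$ and the PI degree is $27$.
\end{example}

\section{Frobenius automorphisms}\label{sec5}

Throughout this section we assume Hypothesis~\ref{hyp0.5}.

Lusztig's quantum Frobenius map turns a finite-dimensional $G$-module into a
$\dot U$-module. The weights are multiplied by $\ell$. The operators
$E_i^{(a)}$ and $F_i^{(a)}$ act as zero unless $\ell$ divides $a$, and in that
case they act as the classical divided powers of order $a/\ell$. The Frobenius
center $C$ is the span of the matrix coefficients of these modules. It is
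central, and $H$ is a finitely generated projective $C$-module of rank
$\ell^{\dim G}=\ell^{2N+r}$ \cite[\S\S6--7]{DL}.

We need two consequences of this description. First, all exponents of elements
of $C$ lie in $\ell L$, so $C$ is graded by $\ell\Lambda$. Second, the simple
$G$-module of highest weight $\lambda$ becomes a quotient of $V(\ell\lambda)$.
By \eqref{E1.4}, the $\ell$th power of every quantum minor therefore lies in
$C$.

\begin{proof}[Proof of Theorem~\ref{thm0.6}]
Every $\chi\in\TT$ with $\chi^\ell=1$ fixes $C$. Conversely, let
$\phi\in\End(H/C)$. For a quantum minor $\Delta$ we have
$\phi(\Delta)^\ell=\Delta^\ell$. By Lemma~\ref{lem1.2} and
Proposition~\ref{pro3.1}, $\phi$ multiplies $\Delta$ by a scalar, which must be
an $\ell$th root of unity. Let $\chi$ be as in Proposition~\ref{pro3.3}. Its
values on the basis $(\varpi_i,\varpi_i)$, $(s_i\varpi_i,\varpi_i)$ of
$\Lambda$ are $\ell$th roots of unity, so $\chi^\ell=1$. Thus $\chi^{-1}\phi$
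fixes both $C$ and the basic minors.

Consider the $\ell^{2N+r}$ ordered products of basic minors in which each minor
occurs fewer than $\ell$ times. By Lemma~\ref{lem2.3}, their leading exponents
lie in distinct cosets of $\ell L$. They are therefore linearly independent
over $C$, and form a basis of $H\otimes_C\Frac C$. The $C$-linear map
$\chi^{-1}\phi$ fixes this basis, so $\phi=\chi$.
\end{proof}

We turn to $U_\ep=U_\ep(\fg)$. The following facts are due to De Concini and
Kac \cite[\S\S1.7 and 3.9]{DK}; see \cite{DKP} for the form with torus $P$.

\begin{enumerate}
\item[(K1)] The algebra $U_\ep$ is a $Q$-graded domain with a PBW basis
$F^{\mathbf a}K_\mu E^{\mathbf b}$. It has a filtration which orders these
monomials first by total height $\sum_\beta(a_\beta+b_\beta)\operatorname{ht}\beta$,
and then lexicographically by $(\mathbf a,\mathbf b)$. In the associated graded
algebra, the root vectors and the $K_\mu$ commute up to scalars.
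\item[(K2)] For each dominant weight $\lambda$, there is a central element in
whose PBW expansion the monomial $K_{2\lambda}$ has a nonzero coefficient. Such
elements are provided by the Harish-Chandra center.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm0.7}]
(1) Let $\phi\in\End(U_\ep/Z_0)$. By Lemma~\ref{lem1.2}, each of the generators
$E_i$, $F_i$, $K_\mu$ is indistinguishable from its image. We use two kinds of
degree functions. Any group order on $Q$ gives one, by taking the largest
homogeneous component. Any group order on $P$ gives one, by refining the
filtration in (K1) and taking the leading PBW monomial.

An order on $Q$ and its opposite show that $\phi(E_i)$ is homogeneous of degree
$\alpha_i$. A degree function of the second kind shows that it has total height
$1$. So $\phi(E_i)=gE_i$, where $g$ is a linear combination of the $K_\mu$. For
every order on $P$ the leading exponent of $g$ is $0$, so $g$ is a scalar. The
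same argument applies to $F_i$ and to $K_\mu$. Thus
\[\phi(E_i)=\zeta_iE_i,\qquad\phi(F_i)=\zeta_i'F_i,\qquad
\phi(K_\mu)=\chi(\mu)K_\mu,\]
and all these scalars are $\ell$th roots of unity. The relation
\[E_iF_i-F_iE_i=\frac{K_{\alpha_i}-K_{-\alpha_i}}{\ep_i-\ep_i^{-1}}\]
gives $\zeta_i\zeta_i'=\chi(\alpha_i)=\chi(\alpha_i)^{-1}$. Since $\ell$ is
odd, $\zeta_i\zeta_i'=\chi(\alpha_i)=1$.

Conversely, any such scalars define an automorphism of $U_\ep$. It multiplies
each root vector by an $\ell$th root of unity, and so it fixes $Z_0$.

(2) Each $\ep_i$ has order $\ell$. Hence the conjugations by the $K_\mu$ are
exactly the automorphisms in (1) with $\chi=1$, and these lie in the ozone
group. Now let $\phi$ be any element of the ozone group. It fixes $Z_0$, so it
has the form in (1) and acts diagonally on the PBW basis. By (K2), we have
$\chi(2\lambda)=1$ for all dominant $\lambda$. Since $\chi$ has odd order,
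$\chi=1$.
\end{proof}

\section{Questions and comments}\label{sec6}

Theorem~\ref{thm0.3} places no restriction on $\ep$ or $\kk$, whereas
Theorems~\ref{thm0.6} and~\ref{thm0.7} are proved only under
Hypothesis~\ref{hyp0.5}. In the proof of Theorem~\ref{thm0.6}, that hypothesis
enters only through the properties of $C$ recalled at the start of
Section~\ref{sec5}. The results of Section~\ref{sec3} hold in general. We have
also used the fundamental weights throughout, so the groups treated here are
simply connected.

\begin{question}
\begin{enumerate}
\item What are the ozone group and the Frobenius automorphism group of
$\cO_\ep(G)$ when $G$ is not simply connected?
\item What is the ozone group of a De Concini--Kac form of $U_\ep(\fg)$ when
$\ep$ has even order? Does a factor analogous to $(\ZZ/2)^s$ appear?
\item Let $R$ be a Hopf domain which is finite over a central Hopf subalgebra
$C$. Is $\Aut(R/C)$ generated by winding automorphisms and by conjugations by
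normal elements?
\end{enumerate}
\end{question}

\end{document}
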